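\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Optimal formation of a molecular Bose-Einstein condensate by Feshbach resonance: a two-thirds power law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feshbach association of an atomic Bose-Einstein condensate is optimized over all time dependences of the magnetic field, in the multimode model that includes both deactivating collisions and entangled non-condensate atoms. Let $\epsilon$ be the deactivation rate in units of the collective coupling, and let $\kappa$ measure the density of atomic pair states. The smallest attainable unconverted fraction is proved to be $\epsilon^{2/3}\kappa^{1/6}+\epsilon$, up to powers of $\ln(1/\epsilon)$. A three-stage ramp reaches this value. No ramp of any duration does better if $\kappa$ is small, or if the two condensates always hold a fixed part of the atoms. The usual estimate for a linear sweep is $\epsilon^{1/2}$.
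\end{abstract}
\maketitle

\paragraph*{Introduction.---}

Molecular Bose-Einstein condensates have been made from bosonic atoms at a narrow Feshbach resonance \cite{Z21}, and coherent reactions between the two fields have been observed \cite{Z23}. Their use in matter-wave optics depends on how much of the atomic gas can be converted. Two processes limit this fraction. Inelastic collisions destroy the molecules, which calls for a fast passage. The molecules also dissociate into entangled pairs of non-condensate atoms \cite{HPW01,JM02}, which calls for a slow one. The present work finds the best compromise when the magnetic field is an arbitrary function of time.

Reference \cite{YB03} combined both processes in one second-quantized model and found numerically that linear sweeps convert about 80\% of a Na condensate. Cesium was studied in Ref.\ \cite{YB05}. Without losses, a slow linear sweep leaves an atomic fraction proportional to the sweep rate \cite{I04,IT09}, as the exact multimode solution confirms \cite{M22}. The collisional loss is inversely proportional to that rate, so the best such sweep is expected to miss full conversion by $\epsilon^{1/2}$, where $\epsilon$ is the dimensionless deactivation rate.

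Shaped ramps have been optimized for the lossless two-mode problem, both numerically \cite{JSD06} and analytically \cite{CBH16,ZLCG23}. There the atomic residue falls exponentially with time, which suggests an optimum $\epsilon\ln(1/\epsilon)$ once losses are added. These treatments omit the non-condensate atoms. Shaped passages through critical points were studied in Ref.\ \cite{BP08}. None of these works bounds the efficiency of an arbitrary ramp with both processes present.

The outcome below is an optimal exponent of $2/3$. It improves on the linear-sweep estimate by a power of $\epsilon$, and it shows that quantum corrections put the two-mode optimum out of reach. The result is asymptotic, and all derivations are analytic.

\paragraph*{The model.---}

The equations are those of Ref.\ \cite{YB03}, written for second moments with $\hbar=1$. Let $n_0$ be the initial atomic density, $m$ the atomic mass, $g$ the atom-molecule coupling, and $\gamma$, $\gamma_m$ the atom-molecule and molecule-molecule deactivation coefficients. Energies and rates are measured in units of $\Omega=|g|\sqrt{2n_0}$. Three parameters remain:
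\begin{equation}
\epsilon=\frac{\gamma_m n_0}{2\Omega},\qquad
\alpha=\frac{\gamma n_0}{2\Omega},\qquad
\kappa=\frac{(2m\Omega)^{3/2}}{4\pi^2n_0}.
\end{equation}
The Na example of Ref.\ \cite{YB03} (853 G, $n_0=10^{11}$ cm$^{-3}$) has $\epsilon\approx0.026$, $\alpha\approx0.002$ and $\kappa\approx0.4$.

Let $a\sqrt{n_0}$ be the atomic mean field, $\varphi_m$ the molecular one, and $q=2g^*\varphi_m/\Omega$. Then $y=|a|^2$ is the atomic condensate fraction and $\eta=|q|^2$ is the conversion efficiency. Non-condensate atoms of kinetic energy $E$ have occupation $n_E$ and anomalous average $m_E$. The continuum is cut off at a fixed energy $\Lambda\ge1$, and
\[
\langle X\rangle=\kappa\int_0^\Lambda X_E\sqrt E\,dE,\qquad N=y+\langle n\rangle .
\]
With $\Gamma=\alpha\eta$ and $\Gamma_m=2\alpha N+\epsilon\eta$, the equations of motion are
\begin{align}
\dot a&=-(iD+\Gamma)a-iqa^*, &
\dot q&=-i\left(a^2+\langle m\rangle\right)-\Gamma_m q,\nonumber\\
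\dot m_E&=-2(iE+iD+\Gamma)m_E-iq(2n_E+1), &
\dot n_E&=-2\,{\rm Im}(q^*m_E)-2\Gamma n_E .\label{eom}
\end{align}
Initially $a=1$ and $q=n_E=m_E=0$. The detuning $D(t)$ is proportional to the offset of the magnetic field from resonance. A \emph{ramp} is any bounded measurable $D(t)$ on a finite interval. The surviving fraction $S=\eta+N$ obeys
\begin{equation}
\dot S=-6\alpha\eta N-2\epsilon\eta^2. \label{balance}
\end{equation}

Write $q=-p+i\lambda$ and introduce the quadrature covariances
\[
U=2n_E+1+2\,{\rm Re}\,m_E,\qquad W=2n_E+1-2\,{\rm Re}\,m_E,\qquad V=2\,{\rm Im}\,m_E .
\]
Then $n_E=(U+W-2)/4$, and
\begin{equation}
\dot\Sigma=A_E\Sigma+\Sigma A_E^T-2\Gamma(\Sigma-1),\qquad
\Sigma=\begin{pmatrix}U&V\\V&W\end{pmatrix},\qquad
A_E=\begin{pmatrix}\lambda&E+D+p\\-E-D+p&-\lambda\end{pmatrix}.\label{cov}
\end{equation}
The uncertainty relation $\det\Sigma\ge1$ holds at all times. The vector $X=({\rm Re}\,a,{\rm Im}\,a)^T$ obeys $\dot X=(A_0-\Gamma)X$.

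Fix $\Lambda$ and any two constants $\kappa_0,\alpha_0$. Let $0<\kappa\le\kappa_0$ and $\alpha\le\alpha_0\epsilon$, let $\epsilon$ be sufficiently small, and put $\ell=\ln(1/\epsilon)$. The signs $\lesssim$, $\gtrsim$, $\asymp$ and $O$ hide constants that depend only on $\Lambda,\kappa_0,\alpha_0$. The next two sections prove the following statements.

(A) There is a ramp at whose end
\begin{equation}
1-\eta\lesssim\epsilon^{2/3}\kappa^{1/6}\ell^3+\epsilon\ell^7. \label{upper}
\end{equation}
Along this ramp $y+\eta\gtrsim1$.

(B) At the end of every ramp,
\begin{equation}
1-\eta\gtrsim\epsilon^{2/3}\kappa^{1/6}+\epsilon\ell, \label{lower}
\end{equation}
provided that either of two conditions holds:
\begin{itemize}
\item[(i)] $y+\eta\ge\nu$ throughout, for a fixed $\nu\in(0,1]$, on which the constant then also depends;
\item[(ii)] $\kappa\le\kappa_1$, where $\kappa_1>0$ depends only on $\Lambda$ and $\alpha_0$.
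\end{itemize}

\paragraph*{Formation of a molecular condensate.---}

The idea behind (A) is as follows. The squeezing that reduces the atomic condensate to a fraction $x$ also amplifies the vacuum of neighboring modes. If it is applied slowly, on a time scale $T$, at the edge of the pair continuum, only momenta $\lesssim1/T$ are amplified. Their phase volume is $\kappa/T^3$. A weak precursor, which causes little loss, first reduces the variance of the amplified quadrature by $1/T$. The pairs then amount to $\kappa/(xT^4)$, so the best residue is $\sqrt\kappa/T^2$, while collisions cost $\epsilon T$.

Accordingly, choose
\begin{equation}
T=\max\{(\sqrt\kappa/\epsilon)^{1/3},\ell^4\},\qquad s=\epsilon T^2 .
\end{equation}
The relations
\begin{equation}
\sqrt\kappa\le sT\lesssim1,\qquad \kappa\lesssim sT,\qquad \epsilon T=s/T,\qquad \ln T+\ln(1/s)\lesssim\ell
\end{equation}
will be used without comment. The aim is to show that $1-\eta\lesssim s\ell^3/T$, which is Eq.\ (\ref{upper}).

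\emph{Control of the phase.} It suffices to treat a reduced system in which $q=-\rho e^{-i\theta}$ with $\rho$ real, of either sign, and both $D(t)$ and $\theta(t)$ are piecewise Lipschitz controls. Thus $p=\rho\cos\theta$ and $\lambda=\rho\vartheta$, where $\vartheta=\sin\theta$. The equation for $q$ is replaced by its radial part,
\begin{equation}
\dot\rho=-\cos\theta\left({\rm Im}\,a^2+\tfrac12\langle V\rangle\right)
-\vartheta\left({\rm Re}\,a^2+\tfrac14\langle U-W\rangle\right)-\Gamma_m\rho . \label{rho}
\end{equation}
Equation (\ref{balance}) still holds.

To justify the reduction, note that a short strong field pulse changes only the relative phase of atoms and molecules. Up to an overall phase it is an arbitrary rotation of $q$. Write the true field as $q=-(\rho+i\rho_\perp)e^{-i\theta}$. At intervals $\Delta t$, apply the pulse that updates $\theta$ and reverses $\rho_\perp$. This operation preserves $|q|$ and is therefore a rotation. Successive increments of $\rho_\perp$ cancel to order $\Delta t^2$, so $\rho_\perp=O(\Delta t)$ on any finite interval. By Gronwall's inequality the true trajectory tends uniformly to the reduced one as $\Delta t\to0$. Each pulse can be approximated by a bounded field.

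Below, the controls are given as functions of the state. Evaluating them along the solution gives a prescribed ramp.

\emph{The excitation energy.} Each stage compares the state with a reference, specified by an amplitude $R(t)>0$ and functions $P,Q>0$ of $E$ and $t$ with $Q-P=2R$. Define
\[
\delta=\rho-R,\quad \omega=\sqrt{PQ},\quad w=PU+QW,\quad b=PU-QW,\quad f=w-2\omega,\quad
\chi_g=\frac14\frac d{dt}\ln\frac PQ .
\]
Then $\dot PU+\dot QW=(\dot\omega/\omega)w+2\chi_gb$. The uncertainty relation gives $f\ge0$ and $b^2+4\omega^2V^2\le f(f+4\omega)$. Hence
\begin{equation}
|V|,\ \frac{|b|}{2\omega}\le\frac f{2\omega}+\sqrt{\frac f\omega},\qquad
U-\frac Q\omega=\frac{f+b}{2P},\qquad W-\frac P\omega=\frac{f-b}{2Q}. \label{basic}
\end{equation}
For functions $c(t)\ge0$ and $\tilde\chi(E,t)$, chosen in each stage, put
\begin{equation}
F=\Big\langle\frac f{E+c}\Big\rangle+4\delta^2,\qquad
\mathcal L=F+2\Big\langle\frac{\tilde\chi V}{E+c}\Big\rangle,\qquad
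\|u\|^2=\Big\langle\frac{u^2}{\omega(E+c)}\Big\rangle .
\end{equation}
The term with $\tilde\chi$ is the familiar first correction to an adiabatic invariant \cite{B87}. The weight $1/(E+c)$ is chosen so that the leading back-action of the pairs on the molecules cancels. By the Cauchy-Schwarz inequality, for any function $u(E)$,
\begin{equation}
\Big\langle\frac{|uV|}{E+c}\Big\rangle\le\sup_E\Big|\frac u{2\omega}\Big|\,F+\|u\|\sqrt F, \label{CS}
\end{equation}
and the same holds with $b/2\omega$ in place of $V$.

Each stage is a continuity argument: a bound on $F$ is assumed up to some time, and a strictly better one is derived. Let $F_*$ be the running maximum of $F$ within a stage. Gronwall's inequality will be used in the following form. Suppose that $|\mathcal L-F|\le F/2+O(B_0)$ and $\dot{\mathcal L}\lesssim k_1F_*+k_2\sqrt{F_*}+k_3$, with $k_j\ge0$ and $\int k_1dt\lesssim1$. Then
\begin{equation}
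F\lesssim F_{\rm start}+B_0+\Big(\int k_2\,dt\Big)^2+\int k_3\,dt. \label{gron}
\end{equation}

\emph{Equations for the first two stages.} Here $D=p$, $c=0$, $P=E$ and $Q=E+2R$. The amplitude $a$ stays real, and Eq.\ (\ref{cov}) gives
\begin{align}
\dot y&=2(\lambda-\Gamma)y,\qquad \dot V=-b+2(p-R)W-2\Gamma V,\nonumber\\
\dot w&=2\dot RW+2\lambda b+4E(p-R)V-2\Gamma(w-2E-2R). \label{wdot}
\end{align}
The reference has pair fraction $n_{\rm ad}=\frac12\langle(E+R)/\omega-1\rangle$ and condensate fraction $y_0=1-R^2-n_{\rm ad}$. Rescaling $E$ by $R$ shows that $R^j|\partial_R^jn_{\rm ad}|\lesssim\kappa R^{3/2}$ for $j\le2$. Also $\partial_Rn_{\rm ad}=\langle R/2\omega Q\rangle>0$. Define $\vartheta_0$ by $\dot y_0=2R\vartheta_0y_0$. Since $\chi_g=-\dot R/2Q$, this is equivalent to
\begin{equation}
\dot R+\vartheta_0y_0=\tfrac12\langle\chi_g/\omega\rangle . \label{ref}
\end{equation}
Put $\chi=\chi_g+R\vartheta_0$.

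Now differentiate $\mathcal L$, using Eqs.\ (\ref{rho}) and (\ref{wdot}) and the identity $b/E=U-W-2RW/E$. The terms $\delta\langle V\rangle$ and $\delta\vartheta\langle U-W\rangle$ cancel, leaving
\begin{align}
\dot{\mathcal L}={}&\Big\langle\frac{\dot Rf/Q+2(\chi-\tilde\chi)b+2\dot{\tilde\chi}V+2R(\vartheta-\vartheta_0)b}E\Big\rangle\nonumber\\
&-4(1-\cos\theta)\Big\langle RV+\frac{\rho\tilde\chi W}E\Big\rangle+8\delta Y-8\Gamma_m\delta^2+\mathcal D, \label{Ldot}
\end{align}
where
\begin{align*}
Y&=\tfrac12\langle(\tilde\chi-R\vartheta)W/E\rangle-\vartheta y-\dot R-\Gamma_mR+Z,\\
\mathcal D&=-2\Gamma\langle(f+2\tilde\chi V)/E\rangle+4\Gamma\langle(E+R-\omega)/E\rangle .
\end{align*}
This identity also holds if $F$, $\mathcal L$ and all the averages in it are restricted to a fixed set of modes. In that case $Z$ is the contribution of the omitted modes to Eq.\ (\ref{rho}). Otherwise $Z=0$.

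\emph{Stage I: the precursor.} Start from $R=s^8$, let $\dot R=rR$ with $r=R/T$, and stop when $y_0=3/4$. Then
\[
|\vartheta_0|\lesssim r\sqrt R,\qquad |\chi|\lesssim rR/Q,\qquad |\dot\chi|\lesssim r^2R/Q .
\]
Take $\tilde\chi=\chi\,\phi(ET^2/MR)$. Here $\phi$ rises smoothly from 0 to 1 on $[1,2]$, and $M$ is a large constant. On the support of $\tilde\chi$ one has $\omega\ge\sqrt{2M}\,r$. With $B=s^2\ell R^{3/2}$, it follows that
\begin{equation}
|\tilde\chi|+|\dot{\tilde\chi}|/r\lesssim\omega/\sqrt M,\qquad
\|\tilde\chi\|^2+\|\dot{\tilde\chi}\|^2/r^2\lesssim\kappa R^{3/2}T^{-2}\ln T\lesssim B. \label{chi}
\end{equation}
The constant in the first bound does not depend on $M$.

Choose $\vartheta$ so that $Y=0$. This is a linear equation for $\vartheta$, and by Eq.\ (\ref{ref}) it reads
\begin{equation}
(\vartheta-\vartheta_0)\Big(y+\frac R2\Big\langle\frac WE\Big\rangle\Big)
=\frac12\Big\langle(\tilde\chi-R\vartheta_0)\frac{W-E/\omega}E+\frac{\tilde\chi-\chi}\omega\Big\rangle
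-\vartheta_0(y-y_0)-\Gamma_mR . \label{feedback}
\end{equation}

Assume that $F\le sR$ and $y\ge1/2$. Then $\rho^2\lesssim R$, and Eq.\ (\ref{balance}) gives $1-S\lesssim\epsilon\int R\,dt\lesssim s\ell/T$. Since $y=S-\rho^2-\langle n\rangle$, Eq.\ (\ref{basic}) gives
\begin{equation}
|y-y_0|\lesssim\sqrt F+s\ell/T . \label{yy0}
\end{equation}
The first term inside the average in Eq.\ (\ref{feedback}) contributes $O(rF/R+r\sqrt{\kappa F}R^{-1/4})$. This follows from Eq.\ (\ref{basic}) and $\langle\omega/EQ^4\rangle\lesssim\kappa R^{-5/2}$. The second term contributes $O(r\kappa\sqrt R/T^2)$. Therefore
\[
R|\vartheta-\vartheta_0|\lesssim r\left(F+R^{3/4}\sqrt F+R/T\right),\qquad |\vartheta|\lesssim r .
\]

The terms of Eq.\ (\ref{Ldot}) are bounded as follows.
\begin{itemize}
\item The first is at most $rF/2$.
\item The second involves only $E\le2MR/T^2$, where $\langle\omega/E\rangle\lesssim B$. Since $|b|\le f+2\omega$ and $2|\chi|\le r/2+O(rR^{3/2})$, it is at most $rF/2+O(rR^{3/2}F+rB)$.
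\item The third is $O(rF/\sqrt M+r\sqrt{BF})$, by Eqs.\ (\ref{CS}) and (\ref{chi}).
\item The fourth is $O(r\sqrt s\,F+rR^{3/4}F+r\sqrt{BF})$, because $|\langle b/E\rangle|\lesssim F+\sqrt{\kappa F}$.
\item The term with $1-\cos\theta\lesssim r^2$ is $O(rF/T+r\sqrt{BF}+rB)$. Here $\langle|V|\rangle\lesssim F+\sqrt{\kappa F}$ and $\langle|\tilde\chi|W/E\rangle\lesssim r(\kappa\sqrt R+F/R)$.
\item Finally, $\mathcal D\lesssim\Gamma(B+\kappa R^{3/2})\lesssim rB$, because $\Gamma\lesssim\epsilon Tr$.
\end{itemize}
In addition, $|\mathcal L-F|\lesssim F/\sqrt M+\sqrt{BF}$. Fix $M$ large. For a suitable constant $C$, the function $\mathcal M=\mathcal L+CB$ then satisfies
\[
\mathcal M\ge0.9F,\qquad \dot{\mathcal M}\le r\left[\tfrac54+O(R^{3/4})\right]\mathcal M+O(rB).
\]
In the initial state $\mathcal M\lesssim R^{3/2}=s^2R^{5/4}$. Integration with $r\,dt=dR/R$ yields
\begin{equation}
F\lesssim s^2\ell R^{5/4}. \label{stageI}
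\end{equation}
Together with Eq.\ (\ref{yy0}), this improves both assumptions.

\emph{Stage II: removal of the atomic condensate.} Set $\vartheta=\vartheta_0=-1/T$, and stop when $y_0=s$. Now $R\asymp1$, and $y_0$ decays exponentially on the time scale $T$. The stage lasts $O(T\ell)$, with $0\le\dot R\lesssim y_0/T$ and $|\ddot R|\lesssim y_0/T^2$. Measure $t$ from its start.

Call the modes with $E<M/T^2$ low, and restrict $F$ and $\mathcal L$ to the others. Take $\tilde\chi=\chi$. Then
\[
|\chi|\lesssim1/T\lesssim\omega/\sqrt M,\qquad |\dot\chi|\lesssim y_0/T^2,\qquad \|1/T\|^2\lesssim s^2\ell .
\]
For $M$ large, this gives $|\mathcal L-F|\le F/2+O(s^2\ell)$.

Assume that $F\le s^2\ell^3$. The derivative of $\ln(y/y_0)$ is $-2\delta/T-2\Gamma$. Hence, by Eqs.\ (\ref{yy0}) and (\ref{stageI}),
\begin{equation}
|\ln(y/y_0)|\lesssim(1+t/T)\left(\sqrt{F_*}+s\sqrt\ell\right)\ll1. \label{logy}
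\end{equation}

For a low mode, use $|b|\le w$ and $|V|\le w/2\omega$ in Eq.\ (\ref{wdot}). The growth rate $2|\lambda|$ is cancelled by the decay of $y$:
\[
\frac d{dt}(yw)\lesssim\left(\dot R+|p-R|/T\right)yw+\epsilon y .
\]
The coefficient of $yw$ has a bounded time integral. Let $\mathcal N=\langle w/E\rangle_{\rm low}$. By Eq.\ (\ref{stageI}) it starts at $O(s^2\ell)$, and $\langle1/E\rangle_{\rm low}\lesssim\kappa/T$. Consequently
\begin{equation}
\mathcal N\lesssim s^2\ell/y_0,\qquad |Z|\lesssim\mathcal N/T,\qquad \int|Z|\,dt\lesssim s\ell . \label{low}
\end{equation}
The bound on $Z$ uses $|V|\lesssim w/TE$ and $U+W\lesssim w/E$ for low modes.

By Eq.\ (\ref{ref}),
\[
Y=\tfrac12\Big\langle\chi_g\frac{W-E/\omega}E\Big\rangle-\tfrac12\Big\langle\frac{\chi_g}\omega\Big\rangle_{\rm low}+\frac{y-y_0}T-\Gamma_mR+Z .
\]
Inserting this and Eq.\ (\ref{logy}) into Eq.\ (\ref{Ldot}) gives
\[
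\dot{\mathcal L}\lesssim\frac{y_0}T\Big(1+\frac tT\Big)\left(F_*+s\sqrt{\ell F_*}\right)
+\frac{F+\sqrt{\kappa F}}{T^2}+(\epsilon+|Z|)\sqrt F+\frac\kappa{T^3}+\epsilon(\kappa+s^2\ell).
\]
Equation (\ref{gron}) applies with $\int k_2dt\lesssim s\ell$ and $\int k_3dt\lesssim s^2\ell$. It yields $F\lesssim s^2\ell^2$, which improves the assumption. At the end of the stage $y\lesssim s$ and $\mathcal N\lesssim s\ell$.

\emph{Stage III: leaving the resonance.} Let $z=z_0e^{t/T}$ grow from $z_0=\ell^2/T$ to $1/\epsilon$, which takes a time $O(T\ell)$. Put $\zeta=\sqrt{1+z^2}$ and $h=\zeta-z$. Choose
\[
\theta=0,\qquad c=Rz,\qquad D=c+h\rho,\qquad P=E+R(\zeta-1),\qquad Q=E+R(\zeta+1).
\]
Determine $R(z)$ from $R^2+n_{\rm ad}=1$, where now $n_{\rm ad}=\frac12\langle(E+R\zeta)/\omega-1\rangle$. The left side increases with $R$, and its root satisfies $R\asymp1$. Thus $\omega^2\asymp E+z^2$ and $E+c\asymp E+z$.

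The derivative $z\partial_zn_{\rm ad}=-R^3z^2\langle\omega^{-3}\rangle/2\zeta$ is $O(\kappa z^2\ln(2/z))$ for $z\le1$ and $O(z^{-2})$ for $z\ge1$. A further $z\partial_z$ or $\partial_R$ preserves these bounds. Hence $|\dot R|+T|\ddot R|\lesssim\sigma/T$, where $\sigma=\min(z,1/z)$.

In this stage $F$ and $\mathcal L$ include all modes. They also include the condensate, as one more term with $E=0$, $\Sigma=4XX^T$ and $f=w$. Write $\langle\cdot\rangle_+$ for this enlarged sum. The condensate term satisfies $|b|,\,2\omega|V|\le f$.

Consider first the starting value of $F$. Primes will mark the final quantities of stage II.
\begin{itemize}
\item The reference amplitude changes by $|R-R'|\lesssim s+\kappa z_0^2\ell$.
\item The condensate and the low modes have $f\lesssim z_0^2U+W$. They contribute $O(z_0(y+\mathcal N))=O(s\ell^3/T)$.
\item For the other modes put $x_1=P/P'$ and $x_2=Q/Q'$. Then
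\[
f=\tfrac12(x_1+x_2)f'+\tfrac12(x_1-x_2)b'+\omega'(\sqrt{x_1}-\sqrt{x_2})^2
\lesssim(1+z_0^2/E)f'+\omega'(\sqrt{x_1}-\sqrt{x_2})^2 .
\]
The last square is $O(\min(z_0^2/E,z_0^4/E^2)+|R-R'|^2+z_0^4)$. These modes therefore contribute $O(F'+\kappa z_0^3\ell+|R-R'|^2)$.
\end{itemize}
Since $T\ge\ell^4$, the total is $F_{\rm start}\lesssim s\ell^3/T$.

Take $\tilde\chi=\chi=\chi_g=(R^2\dot\zeta-E\dot R)/2\omega^2$. Apart from damping, Eq.\ (\ref{cov}) gives
\[
\dot f=(\dot\omega/\omega)f+2\chi b+4\delta(E+c)V,\qquad
\dot V=-b+\delta\left[(1+h)W+(1-h)U\right].
\]
The terms $\delta\langle V\rangle_+$ cancel again, and
\begin{align}
\dot{\mathcal L}&=\Big\langle\frac f\omega\frac d{dt}\frac\omega{E+c}+2V\frac d{dt}\frac\chi{E+c}\Big\rangle_+
+8\delta Y-8\Gamma_m\delta^2+\mathcal D,\label{Ldot3}\\
Y&=\Big\langle\chi\,\frac{(1+h)W+(1-h)U}{4(E+c)}\Big\rangle_+-\dot R-\Gamma_mR .\nonumber
\end{align}
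The damping term satisfies $\mathcal D\lesssim\epsilon(1+F)$.

The quantity $\omega^2/(E+c)^2=1+2ERh/(E+Rz)^2$ decreases with $z$ at fixed $R$. Hence the first term of Eq.\ (\ref{Ldot3}) is at most $O(|\dot R|F)$.

Next, $(1+h)P+(1-h)Q=2(E+c)$, and the definition of $R$ gives $\langle\chi/\omega\rangle=2\dot R$. The reference values of $U$ and $W$ therefore cancel $\dot R$ in $Y$. By Eq.\ (\ref{basic}),
\[
|Y|\lesssim\left\langle|\chi|\left(f+\sqrt{f\omega}\right)/\omega^2\right\rangle_++\epsilon ,
\]
where the square root is absent for the condensate.

Put $\bar\chi=(z^2/\zeta+E\sigma)/\omega^2$, which is $O(1/\zeta)$. Then $|\chi|\lesssim\bar\chi/T$, and the derivative of $\chi/(E+c)$ is $O(\bar\chi/T^2(E+c))$. Direct integration, separately for $z\le1$ and $z\ge1$, gives
\[
\|\bar\chi\|^2\lesssim\kappa\sigma,\qquad \langle\bar\chi^2(E+c)/\omega^3\rangle\lesssim\sigma .
\]
It follows that $|\mathcal L-F|\lesssim F/Tz+s\sqrt F$ and
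\[
\dot{\mathcal L}\lesssim\Big(\frac{\sqrt\sigma}T+\frac1{T^2z}+\frac{\sqrt F}{Tz}\Big)F
+\Big(\frac{\sqrt{\kappa\sigma}}{T^2}+\epsilon\Big)\sqrt F+\epsilon(1+F).
\]
Assume that $F\le z_0^2$. Then Eq.\ (\ref{gron}) applies and gives $F\lesssim s\ell^3/T$. This is much smaller than $z_0^2=\ell^4/T^2$, so the assumption holds throughout.

At $z=1/\epsilon$, the inequality $w\ge P(U+W)$ implies $N\lesssim F+\epsilon$. The three stages together lose $1-S\lesssim\epsilon T\ell$. Thus $1-\eta=N+1-S\lesssim s\ell^3/T$. Moreover, $y\ge1/2$ in stage I and $\rho\asymp1$ afterwards. This proves (A).

\paragraph*{Formation of an entangled gas.---}

Statement (B) expresses the fact that the atomic condensate cannot be removed without creating entangled pairs. The proof must allow for an arbitrarily long earlier history, in which the pair modes may have been squeezed in advance.

Let the ramp end at $t_f$, and put $I=1-\eta(t_f)$. It may be assumed that $I$ is smaller than any given constant. In this section $n_E$ denotes the final occupation. By Eq.\ (\ref{balance}),
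\[
y(t_f)+\langle n\rangle\le I,\qquad 2\epsilon\int\eta^2dt\le I .
\]
Set $\nu=1$ in case (ii), and define
\[
L=\max\{1,\,4I/\epsilon\nu^2\},\qquad \mathcal W=[t_f-L,t_f].
\]
If necessary, extend the ramp into the past by $q=D=0$, with the state held constant. Then $\eta\le\nu/2$ on at least half of the window $\mathcal W$, and $\int_{\mathcal W}\Gamma\,dt\lesssim1$.

\emph{A spectral inequality.} For a real unit vector $\mathbf e$, let $\varphi_E(t)$ solve $\dot\varphi=A_E\varphi$ with $\varphi(t_f)=\mathbf e$. This is a Dirac system with spectral parameter $E$. For $\psi\in L^2(\mathcal W;\mathbb R^2)$, put $\hat\psi(E)=\int_{\mathcal W}\psi\cdot\varphi_E\,dt$. The Parseval identity for such systems \cite{dB68,R14} states that, for every $t\le t_f-L$,
\begin{equation}
\int_{-\infty}^\infty\frac{|\hat\psi(E)|^2}{|\varphi_E(t)|^2}\,dE=\pi\int_{\mathcal W}|\psi|^2dt' . \label{parseval}
\end{equation}
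It is the eigenfunction expansion on the half-line $(-\infty,t_f]$, with the potential set to zero before $t$.

Let $G_E(t)$ be the undamped propagator from $t$ to $t_f$. The solution of Eq.\ (\ref{cov}) is $\Sigma(t_f)=\int G_EG_E^T\,d\mu(t)$. Here $\mu$ is the probability measure with distribution function $\exp(-2\int_t^{t_f}\Gamma\,dt')$, including an atom at the initial time. Since $\det G_E=1$, the matrices $G_E^T$ and $G_E^{-1}$ are conjugate by a rotation through $\pi/2$. Hence
\[
\int|\varphi_E(t)|^2d\mu(t)\le{\rm tr}\,\Sigma(t_f)=4n_E+2 .
\]
The times $t\le t_f-L$ carry a measure $\mu_0\gtrsim1$. By the Cauchy-Schwarz inequality,
\[
\mu_0^2\le(4n_E+2)\int_{t\le t_f-L}|\varphi_E(t)|^{-2}d\mu(t).
\]
Averaging Eq.\ (\ref{parseval}) over these times gives
\begin{equation}
\int_0^\Lambda\frac{|\hat\psi(E)|^2}{n_E+1}\,dE\lesssim\int_{\mathcal W}|\psi|^2dt . \label{bessel}
\end{equation}
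This inequality holds whatever happened before the window.

\emph{Gain implies pairs.} Define the integrated gain $K(E)=\int_{\mathcal W}|\varphi_E|^2dt$. Let $K_*$ be its maximum over $E\in[0,\Lambda]$ and over $\mathbf e$. The next step, familiar from the theory of Christoffel functions, is to show that
\begin{equation}
K_*\lesssim L^2+L^5\langle n\rangle/\kappa . \label{gain}
\end{equation}

Because $|q|\le1$, the function $\varphi_E$ is entire in $E$, and its $L^2(\mathcal W)$ norm is at most $\sqrt L\exp[(1+|{\rm Im}\,E|)L]$. Take any unit interval in $[0,\Lambda]$ and expand $\varphi_E$ about its midpoint to degree $d=\lceil3L\rceil$. Cauchy's estimate on a circle of radius 2 shows that the remainder on the interval has norm at most $\sqrt L\,e^{3L}4^{-d}\le1$.

Let the maximum $K_*$ be attained at $E_1$. One may assume $K_*\ge36$. Choose $\psi=\varphi_{E_1}/\sqrt{K_*}$, so that $\hat\psi(E_1)=\sqrt{K_*}$. On a unit interval containing $E_1$, the function $\hat\psi$ differs by at most 1 from a polynomial $\Pi$ of degree $d$. Markov's inequality \cite{BE95} gives $\max|\Pi'|\le2d^2\max|\Pi|$ on that interval. Hence $|\hat\psi|\ge\sqrt{K_*}/4$ on a subinterval of length $1/4d^2$.

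Let $\mathcal J$ be the upper half of this subinterval. Then $|\mathcal J|\asymp L^{-2}$, and $E\ge|\mathcal J|$ on $\mathcal J$. By Eq.\ (\ref{bessel}),
\[
|\mathcal J|^2\le\int_{\mathcal J}\frac{dE}{n_E+1}\int_{\mathcal J}(n_E+1)\,dE
\lesssim\frac1{K_*}\Big(|\mathcal J|+\frac{\langle n\rangle}{\kappa\sqrt{|\mathcal J|}}\Big),
\]
which is Eq.\ (\ref{gain}).

\emph{Conversion implies gain.} It remains to show that
\begin{equation}
K_*\gtrsim L/I . \label{need}
\end{equation}

In case (i), choose $\mathbf e$ along $X(t_f)$. Then $y(t)\lesssim I|\varphi_0(t)|^2$ in the window. Since $y\ge\nu/2$ on half of it, Eq.\ (\ref{need}) follows.

In case (ii), $N\ge1/4$ on half of the window, but the atoms need not be condensed. For $t\in\mathcal W$, Eq.\ (\ref{cov}) gives $\Sigma(t_f)\gtrsim G_E\Sigma(t)G_E^T$. Therefore
\[
{\rm tr}\,\Sigma(t)\lesssim(n_E+1)\sum_{\mathbf e}|\varphi_E(t)|^2,
\]
where the sum is over two orthogonal unit vectors. Integrating over modes and time, and adding the condensate, gives
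\[
L\lesssim IK_*+\sum_{\mathbf e}\langle K\rangle .
\]
On each unit interval, let $\psi_j$ be an orthonormal basis of the span of the $d+1$ Taylor coefficients of $\varphi_E$. Then $K\le1+\sum_j|\hat\psi_j|^2$ there, so Eq.\ (\ref{bessel}) gives $\int_0^\Lambda K\,dE/(n_E+1)\lesssim L$. Since $K\le K/(n_E+1)+K_*n_E$, it follows that $\langle K\rangle\lesssim\kappa L+IK_*$. Thus
\[
L\lesssim IK_*+\kappa L ,
\]
with a constant that depends only on $\Lambda$ and $\alpha_0$. For $\kappa\le\kappa_1$ the last term can be absorbed, which proves Eq.\ (\ref{need}).

The two bounds can now be combined. Since $K_*\le Le^{2L}$, Eq.\ (\ref{need}) gives $e^{2L}\gtrsim1/I$. For small $I$ this forces $L>1$, so $L\asymp I/\epsilon$. It also gives $I\gtrsim\epsilon\ln(1/I)$, and hence $I\gtrsim\epsilon\ell$.

Equations (\ref{gain}) and (\ref{need}), with $\langle n\rangle\le I$, give
\[
1\lesssim IL+I^2L^4/\kappa\asymp I^2/\epsilon+I^6/\kappa\epsilon^4 .
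\]
So either $I\gtrsim\epsilon^{1/2}$ or $I\gtrsim\epsilon^{2/3}\kappa^{1/6}$. As $\kappa\le\kappa_0$, the second bound holds in both cases. This proves (B).

\paragraph*{Conclusions.---}

In the model of Ref.\ \cite{YB03}, the optimal unconverted fraction is $\epsilon^{2/3}\kappa^{1/6}+\epsilon$ up to logarithmic factors. In particular, at any fixed $\kappa$,
\[
\lim_{\epsilon\to0}\frac{\ln(1-\eta_{\max})}{\ln\epsilon}=\frac23 .
\]
For small $\kappa$ the optimum is taken over all ramps. For larger $\kappa$ it is taken over those satisfying condition (i) with a sufficiently small fixed $\nu$. Entangled pairs therefore set no ceiling on the efficiency, but they do fix the rate at which it approaches unity once $\kappa$ exceeds roughly $\epsilon^2$.

Several limitations should be noted. The constants depend on the energy cutoff and have not been evaluated, so no new percentage is claimed for Na. The logarithms in Eqs.\ (\ref{upper}) and (\ref{lower}) do not match. The value $\epsilon^{1/2}$ for linear sweeps is an estimate from the literature's scaling laws and is not proved here. The ramp constructed has a very long precursor and requires fast, precise field control. Finally, the model omits elastic collisions and fluctuations of the molecular field, which may matter on such time scales.

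\end{document}
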